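\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\Mgp}{$\widetilde{\M}_c$--group}
\newcommand{\Cm}{(\mathrm{C}_m)}
\DeclareMathOperator{\GL}{GL}

\title[The radical in pseudo--finite $\widetilde{\M}_c$--groups]{An elementary proof of the solvability of the radical in pseudo--finite groups with the DCC on centralizers up to finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
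A pseudo--finite group with the descending chain condition on centralizers up to finite index has a solvable radical. We give a short proof of this theorem of Hempel and Karhum\"aki from first--course finite group theory, with an explicit bound on the derived length.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the \emph{radical} $R(G)$ of a group $G$, that is, the product of its solvable normal subgroups. It is solvable exactly when the derived lengths of these subgroups are bounded, and one would like to know which finiteness conditions on $G$ force such a bound. Two conditions suggested by model theory are the descending chain condition (DCC) on centralizers, which holds in stable groups, and a uniform DCC on centralizers up to finite index, which holds in groups with a simple theory. They define the $\M_c$--groups and the \Mgp s, respectively.

For pseudo--finite groups, solvability of the radical was established in the stable case by Macpherson and Tent \cite{MT} and for centralizer chains of bounded length by Khukhro \cite{Khukhro}. Hempel and Karhum\"aki \cite[Theorem 3.3]{HK} recently extended it to \Mgp s, thereby settling \cite[Question 4.10]{Macpherson}. Their proof rests on four substantial tools. Wilson's uniform definition of the radical in finite groups \cite{Wilson} reduces the problem to an ultraproduct of finite solvable groups. Hempel's theory of almost centralizers \cite{Hempel} is then used to make all proper centralizers solvable. Finally, following Khukhro, the finite groups are handled by the Hall--Higman theorems \cite{HH} and by Thompson's theorem on Fitting heights and coprime automorphisms \cite{Thompson}. We know of no other proof. The one given here uses none of these tools, and needs neither ultraproducts nor compactness.

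\begin{customthm}{3.4}
Let $G$ be a pseudo--finite \Mgp. Then $R(G)$ is solvable, and its derived length is bounded in terms of the constant in the chain condition.
\end{customthm}

We apply the chain condition twice, both times to a subgroup of prime power order in a finite solvable group. The first application bounds the derived length of nilpotent sections (Lemma~\ref{lem:nilpotent}). The second bounds the number of generators of an abelian group acting faithfully and coprimely on a chief factor (Lemma~\ref{lem:rank}). Together they reduce the problem to solvable linear groups of bounded degree, whose derived length is bounded by a classical theorem of Zassenhaus. This last case cannot be avoided, since subgroups of $\GL_n$ satisfy the chain condition with a constant depending only on $n$. It has a short proof, which we include.

Several of the ideas come from earlier work. The use of the second centre in Lemma~\ref{lem:nilpotent} is taken from \cite{Khukhro} and \cite[Proposition 3.2]{HK}; a non--quantitative version of that lemma for locally nilpotent groups is proved with almost centralizers in \cite[Proposition 3.6]{HKFitting}. Lemma~\ref{lem:rank} is modelled on Khukhro's use of coprime action to bound the rank modulo the Fitting subgroup \cite{Khukhro}, and on an application of Schur's Lemma in \cite{MT}. The latter reappears in \cite[Proposition 4.5]{HK}, where all definable sections are assumed to be \Mgp s. Passing from ranks to Fitting heights by Zassenhaus's Theorem is standard (see e.g.\ \cite{Shumyatsky}), and the observation which replaces Wilson's theorem is due to Ould Houcine \cite{OH}. Our contribution is to prove the two lemmas directly from the chain condition up to finite index, with no hypothesis on sections, and to see that they suffice.

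Section~\ref{sec:prerequisites} collects definitions and standard facts, and Theorem~\ref{th:main} is proved in Section~\ref{sec:results}. Section~\ref{sec:auxiliary} contains the proof of Zassenhaus's Theorem and may be skipped by readers who know it.

\section{Prerequisites}\label{sec:prerequisites}

We write $[x,y]=x^{-1}y^{-1}xy$, and $G=G^{(0)}\geqslant G^{(1)}\geqslant\cdots$ for the derived series.

\subsection{The chain condition}
The following is a restatement of \cite[Definition 2.3]{HK}.

\begin{definition}
Let $m\geqslant 2$. A group $G$ \emph{satisfies $\Cm$} if, for all $g_0,\dots,g_m\in G$, at least one of the $m+1$ successive indices in the chain
\[
G\geqslant C_G(g_0)\geqslant C_G(g_0,g_1)\geqslant\dots\geqslant C_G(g_0,\dots,g_m)
\]
is less than $m$. An \emph{\Mgp} is a group satisfying $\Cm$ for some $m$.
\end{definition}

The condition $\Cm$ is a first--order sentence. Intersecting the chain with a subgroup does not increase any index. Hence $\Cm$ passes to subgroups. Moreover, in order to contradict it, it suffices to find $K\leqslant G$ and $g_0,\dots,g_m\in G$, not necessarily in $K$, such that all successive indices in $K\geqslant C_K(g_0)\geqslant\dots\geqslant C_K(g_0,\dots,g_m)$ are at least $m$.

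\subsection{Pseudo--finite groups}
An infinite group is \emph{pseudo--finite} if it is a model of the first--order theory of finite groups. Besides this definition we need only one observation from logic. Define words $\delta_d$ in $2^d$ variables by $\delta_0(x)=x$ and $\delta_{d+1}(\bar x,\bar y)=[\delta_d(\bar x),\delta_d(\bar y)]$. A group has derived length at most $d$ if and only if it satisfies the law $\delta_d=1$.

\begin{fact}[Ould Houcine {\cite[Lemma 2.3]{OH}}]\label{fact:formula}
For all $d$ and $k$ there is a first--order formula $\sigma_{d,k}(x_1,\dots,x_k)$ expressing, in every group, that the normal closure of $\{x_1,\dots,x_k\}$ is solvable of derived length at most $d$.
\end{fact}

\begin{proof}
If a set $X$ is closed under conjugation, then so is $\{[x,y]:x,y\in X\}$. The latter set therefore generates a normal subgroup modulo which $\langle X\rangle$ is abelian, so it generates $\langle X\rangle'$. By induction, $\langle X\rangle^{(d)}$ is generated by the values of $\delta_d$ on $X$. Let $\sigma_{d,k}$ say that $\delta_d$ takes the value $1$ whenever each of its arguments is conjugate to one of $x_1,\dots,x_k$.
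\end{proof}

\subsection{Finite groups}
We use Sylow's Theorems, the Frattini argument, Maschke's Theorem and the following two textbook facts (see \cite[Chapters 3 and 5]{Gorenstein}).

\begin{fact}\label{fact:textbook}\leavevmode
\begin{enumerate}[(1)]
\item \emph{(Schur)} An abelian group acting faithfully and irreducibly on a finite vector space is cyclic.
\item \emph{(Burnside)} Let $S$ be a finite $q$--group generated by $n$ elements. Then $S/\Phi(S)$ is an $\mathbb{F}_q$--space of dimension at most $n$, and the automorphisms of $S$ which are trivial on $S/\Phi(S)$ form a $q$--group.
\end{enumerate}
\end{fact}

The next two results are also classical.

\begin{fact}\label{fact:class2}
Every finite solvable group $H$ has a normal subgroup $N$, nilpotent of class at most $2$, with $C_H(N)=Z(N)$.
\end{fact}

\begin{proof}
Let $N$ be maximal among the normal subgroups of class at most $2$. If $C_H(N)\neq Z(N)$, let $M/Z(N)$ be the last non--trivial term of the derived series of $C_H(N)/Z(N)$. Then $MN$ is normal in $H$ and properly contains $N$, while $(MN)'=M'N'\leqslant Z(N)\leqslant Z(MN)$. This contradicts maximality.
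\end{proof}

\begin{theorem}[Zassenhaus \cite{Zassenhaus}]\label{th:zassenhaus}
For every $n\geqslant1$ there is an integer $z(n)$ such that every finite solvable linear group of degree at most $n$, over any field, has derived length at most $z(n)$.
\end{theorem}

\section{Solvability of the radical}\label{sec:results}

Fix $m\geqslant 2$ and put
\[
c=\lceil\log_2 m\rceil,\qquad r=c(m+1),\qquad z=z(r^2+r),\qquad f(m)=2r+z+1.
\]

\subsection{Finite groups satisfying $\Cm$}
Throughout this subsection, $G$ is a finite group satisfying $\Cm$.

\begin{lemma}\label{lem:nilpotent}
Every nilpotent section of $G$ has derived length at most $r$.
\end{lemma}

\begin{proof}
A nilpotent section is the direct product of its Sylow subgroups, and each of these is a quotient of a subgroup of $G$ of prime power order. So it suffices to consider a $p$--subgroup $P\leqslant G$.

Suppose that $P$ has derived length greater than $c$. Then $D=P^{(c-1)}$ is non--abelian, and we may choose $g\in Z_2(D)\setminus Z(D)$. The map $x\mapsto[x,g]$ is a non--trivial homomorphism $D\to Z(D)$, so $C_P(g)$ contains $P^{(c)}$ but not $P^{(c-1)}$. Any subgroup of index $p^j$ in $P$ contains $P^{(j)}$, because maximal subgroups of $p$--groups are normal of index $p$. Hence
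\[
|P:C_P(g)|\geqslant p^c\geqslant m,
\]
while passing from $P$ to $C_P(g)$ lowers the derived length by at most $c$. If the derived length of $P$ exceeded $r=c(m+1)$, we could take this step $m+1$ times in succession, contradicting $\Cm$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $V=A/B$ be a chief factor of $G$ which is an elementary abelian $p$--group, and let $q\neq p$ be a prime. Then every abelian $q$--subgroup $E$ of $G/C_G(V)$ can be generated by $r$ elements.
\end{lemma}

\begin{proof}
By Maschke's Theorem, $V=V_1\oplus\dots\oplus V_s$ with each $V_j$ an irreducible $E$--module. Put $E_j=C_E(V_1\oplus\dots\oplus V_j)$. The factors of the series
\[
E=E_0\geqslant E_1\geqslant\dots\geqslant E_s=1
\]
are cyclic by Fact~\ref{fact:textbook}(1), since $E_{j-1}/E_j$ embeds in $E/C_E(V_j)$. Choose $0\neq v_j\in V_j$. As $E$ is abelian, an element of $E$ fixing $v_j$ fixes its whole $E$--orbit pointwise, and this orbit spans $V_j$. So $E_j$ is the stabilizer of the single vector $v_1+\dots+v_j$.

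Suppose that $E$ cannot be generated by $r$ elements. Then more than $c(m+1)$ of the inclusions in the series are proper. Stopping after every $c$--th proper inclusion, we find $w_0,\dots,w_m\in V$ such that all successive indices in
\[
E>C_E(w_0)>\dots>C_E(w_m)
\]
are at least $2^c\geqslant m$.

We lift this chain to $G$. A Sylow $p$--subgroup $P$ of $A$ maps onto $V$, and $G=N_G(P)A=N_G(P)C_G(V)$ by the Frattini argument. So some $q$--subgroup $Q$ of $N_G(P)$ maps onto $E$. Let $Q_i\leqslant Q$ be the preimage of $C_E(w_i)$. The $q$--group $Q_i$ acts by conjugation on the preimages of $w_i$ in $P$. Their number $|P\cap B|$ is prime to $q$, so $Q_i$ fixes one of them, say $g_i$. Conversely, an element of $Q$ which commutes with $g_i$ fixes $w_i$. Thus $C_Q(g_i)=Q_i$ and, as the $Q_i$ decrease, $C_Q(g_0,\dots,g_i)=Q_i$. The chain $Q>Q_0>\dots>Q_m$ now contradicts $\Cm$.
\end{proof}

\begin{propo}\label{pr:finite}
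If $G$ is solvable, then its derived length is at most $f(m)$.
\end{propo}

\begin{proof}
Let $V$ be a chief factor of $G$, of exponent $p$ say, and let $H=G/C_G(V)$. Take $N\trianglelefteq H$ as in Fact~\ref{fact:class2}, and let $S$ be a non--trivial Sylow $q$--subgroup of $N$. Then $S\trianglelefteq H$. We have $q\neq p$, since a normal $p$--subgroup of $H$ has non--zero fixed vectors and so acts trivially on the irreducible module $V$.

Let $E$ be a maximal abelian subgroup of $S$, so that $S'\leqslant Z(S)\leqslant E=C_S(E)$. By Lemma~\ref{lem:rank} we can write $E=\langle e_1,\dots,e_r\rangle$. The map
\[
S\to E\times\dots\times E,\qquad x\mapsto([x,e_1],\dots,[x,e_r])
\]
is a homomorphism with kernel $E$. Its target is abelian and generated by $r^2$ elements, hence so is its image. Therefore $S$ can be generated by $r^2+r$ elements.

By Theorem~\ref{th:zassenhaus} and Fact~\ref{fact:textbook}(2), the group $H^{(z)}$ acts trivially on $S/\Phi(S)$, and so induces a $q$--group of automorphisms of $S$. This $q$--group is a section of $G$, so $H^{(z+r)}$ centralizes $S$ by Lemma~\ref{lem:nilpotent}. As $S$ was arbitrary, $H^{(z+r)}\leqslant C_H(N)=Z(N)$, whence $H^{(z+r+1)}=1$.

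Thus $G^{(z+r+1)}$ centralizes every chief factor of $G$, and so is nilpotent. By Lemma~\ref{lem:nilpotent} its derived length is at most $r$.
\end{proof}

\subsection{The main result}
It remains to transfer the bound to pseudo--finite groups.

\begin{theorem}\label{th:main}
Let $G$ be a pseudo--finite \Mgp. Then $R(G)$ is solvable. More precisely, if $G$ satisfies $\Cm$, then $R(G)$ has derived length at most $f(m)$.
\end{theorem}

\begin{proof}
Put $k=2^{f(m)}$. For each $d$, the sentence
\[
\Cm\ \rightarrow\ \forall x_1\dots\forall x_k\,\bigl(\sigma_{d,k}(x_1,\dots,x_k)\rightarrow\delta_{f(m)}(x_1,\dots,x_k)=1\bigr)
\]
holds in every finite group, by Proposition~\ref{pr:finite} applied to the normal closure of $\{x_1,\dots,x_k\}$. So it holds in $G$. Any $k$ elements of $R(G)$ lie in a product of finitely many solvable normal subgroups. Such a product is solvable and normal, so these elements satisfy $\sigma_{d,k}$ for some $d$. Hence $R(G)$ satisfies the law $\delta_{f(m)}=1$.
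\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}[(1)]
\item By Proposition~\ref{pr:finite}, the sentence $\Cm\rightarrow\forall\bar x\,\delta_{f(m)}(\bar x)=1$ holds in all finite solvable groups. So every \Mgp\ elementarily equivalent to an ultraproduct of finite solvable groups is solvable. This form of the result is also used in the proof of \cite[Theorem 3.7]{HK}.
\item Newman \cite{Newman} showed that Theorem~\ref{th:zassenhaus} holds with $z(n)=O(\log n)$. With this choice, $f(m)=O(m\log m)$.
\end{enumerate}
\end{remark}

\section{Auxiliary results}\label{sec:auxiliary}

For completeness we prove Theorem~\ref{th:zassenhaus}, by a version of the classical argument. We use Fact~\ref{fact:class2} and the following remark. If $Y$ is a central subgroup of a group $X$, then the automorphisms of $X$ which are trivial on both $Y$ and $X/Y$ commute with each other, as they have the form $x\mapsto x\,\alpha(xY)$ with $\alpha\in\operatorname{Hom}(X/Y,Y)$.

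\begin{proof}[Proof of Theorem~\ref{th:zassenhaus}]
We show by induction that one may take $z(1)=1$ and $z(n)=z(n-1)+1+(n^2)!$. Let $L\leqslant\GL(U)$ be finite and solvable, where $\dim U=n\geqslant2$. We may assume that the field is algebraically closed. It suffices to find $K\trianglelefteq L$ of index at most $(n^2)!$ and of derived length at most $z(n-1)+1$. Take $N\trianglelefteq L$ as in Fact~\ref{fact:class2} and put $Z=Z(N)$.

Suppose first that $Z$ contains a non--scalar element. Then the common eigenspaces of the abelian group $Z$ are proper subspaces of $U$. Their number lies between $1$ and $n$, and $L$ permutes them. Let $K$ be the kernel of this permutation action, so that $|L:K|\leqslant n!$, and let $W$ be one of the eigenspaces. By induction $K^{(z(n-1))}$ is trivial on $W$ and on $U/W$, so it is abelian.

Suppose now that $Z$ consists of scalars. For $x,y\in N$ we have $y^{-1}xy=x[x,y]$ with $[x,y]$ a scalar. So $x$ is a common eigenvector for the conjugation action of $N$ on $\operatorname{End}(U)$, with character $y\mapsto[x,y]$. Representatives of distinct cosets of $Z$ have distinct characters and are therefore linearly independent. Hence $|N:Z|\leqslant n^2$, and $K=C_L(N/Z)$ has index at most $(n^2)!$ in $L$. Since $K$ acts trivially on $Z$ and on $N/Z$, we get $K'\leqslant C_L(N)=Z$, so $K''=1$.
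\end{proof}

\end{document}
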